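\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[$G$-bundles on Abelian surfaces and alcoves]{$G$-bundles on Abelian surfaces, alcoves, and a short proof of the Bryan--Donagi--Leung theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\pr}{\operatorname{pr}}

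\begin{document}

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group and $A$ an Abelian surface. Bryan, Donagi and Leung proved that the moduli space of flat $G$-bundles on $A$ has a hyperk\"ahler resolution exactly when $G$ is $SU(n)$ or $Sp(n)$, that Mukai-stable bundles provide such a resolution, and that its Hodge numbers are the stringy ones.

We give a short proof of all three statements. The center of an alcove obstructs a resolution for all the remaining groups at once. A Riemann--Roch count identifies the moduli space for $Sp(n)$ without the commuting variety. The Hodge numbers for both series are obtained by matching cells in the fibers of the resolution with conjugacy classes in the stabilizers.
\end{abstract}

\maketitle

\section{The theorem and a motivating example.}

In \cite{BDL}, Bryan, Donagi and Leung found Beauville's two series of hyperk\"ahler manifolds among the moduli spaces of $G$-bundles on an Abelian surface, and showed that no other simple, simply connected group produces one. The purpose of this paper is to simplify the proof of their main theorem. We state it now and give the definitions in the sections that use them.

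\begin{thm}[Bryan--Donagi--Leung]\label{thm:main}
Let $M_G(A)$ be the moduli space of flat $G$-bundles on an Abelian surface $A$, with $G$ compact, simple and simply connected.
\begin{enumerate}
\item If $G$ is $SU(n)$ or $Sp(n)$, then $M_G(A)$ has a hyperk\"ahler resolution. For any other $G$ it has no crepant resolution, and so no hyperk\"ahler one (Section~\ref{subsec:examples} and Theorem~\ref{thm:no}).
\item For $SU(n)$ and $Sp(n)$, the moduli space of Mukai-stable $G^{\C}$-bundles is a hyperk\"ahler resolution of $M_G(A)$. In the first case it is the generalized Kummer variety. In the second it is birational to the Hilbert scheme of $n$ points on the Kummer $K3$ surface (Theorems~\ref{thm:SU} and~\ref{thm:Sp}).
\item The Hodge numbers of these resolutions are the stringy Hodge numbers of $M_G(A)$ (Theorem~\ref{thm:hodge}).
\end{enumerate}
\end{thm}

\subsection{Notation}
As in \cite{BDL}, a principal polarization identifies $A$ with its dual, and $L_a$ is the line bundle given by $a\in A$. We write $\iota$ for the involution $-1$ of $A$ and $A_2$ for its sixteen fixed points. The Kummer $K3$ surface $X$ is the minimal resolution of $K=A/\iota$. For a surface $\Sigma$, the symmetric product is $\Sigma^{(n)}$ and the Hilbert scheme of $n$ points is $\Sigma^{[n]}$.

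The group $G$ has rank $r$, Weyl group $W$, coroot lattice $\Lambda$ and maximal torus $T=\ft/\Lambda$. We write $S_n^{\pm}=\{\pm1\}^n\rtimes S_n$ for the group of signed permutations, and $\Conj(H)$ for the set of conjugacy classes of a group $H$.

\subsection{Three questions.}
Each part of the theorem comes down to one question. We describe the earlier answers along with ours.

\begin{question}\label{q:point}
Where is the point of $M_G(A)$ that cannot be resolved?
\end{question}

In \cite{BDL} such points are built separately for $G_2$, $B_3$ and $D_4$ and then carried along inclusions of Dynkin diagrams. For the analogous character varieties in genus one, Shu \cite{Shu} also argues by cases, and Florentino, Gonz\'alez-Prieto and Zamora \cite{FGZ} apply the theorem of Ginzburg and Kaledin \cite{GK} at the origin. The origin, however, cannot distinguish type $B$ from type $C$. One could also combine Verbitsky's theorem on stabilizers \cite{Ver} with Looijenga's theorem on elliptic curves \cite{Loo}.

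Proposition~\ref{prop:pair} replaces these arguments with one elementary construction. Its ingredients are classical. The root subsystem is that of Borel and de Siebenthal \cite{BdS}, the link between the highest coroot and torsion is in Steinberg \cite{Ste}, and symmetries of alcoves are the main tool of Borel, Friedman and Morgan \cite{BFM}. Thaddeus \cite[\S4]{Tha} uses a point of the same kind for $PGL(3)$.

\begin{question}
Why is every Mukai-stable symplectic bundle a limit of sums of line bundles?
\end{question}

In \cite{BDL} the symplectic form is translated into a condition on commuting matrices, and the answer comes from Richardson's theorem that the commuting variety of $\fsp(n)$ is irreducible \cite{Ric}. The relevant fixed locus in the Hilbert scheme has since been analyzed with quiver varieties \cite{KMO}. We only need a lower bound on one tangent space (Lemma~\ref{lem:h1}). It comes from Riemann--Roch and Serre duality, as in the usual proof that the Hilbert scheme of a surface is smooth. We also give a direct proof of Mukai's criterion for stability (Lemma~\ref{lem:mukai}).

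\begin{question}
Why do the two sets of Hodge numbers agree?
\end{question}

For $SU(n)$, \cite{BDL} quotes G\"ottsche \cite{Got}, who relies on the computation with perverse sheaves in \cite{GS}. For $Sp(n)$ it adds a computation of fixed loci and centralizers, which Wang and Zhou \cite{WZ} carry out for general wreath products. The equality is now known for all crepant resolutions of projective Gorenstein orbifolds, by motivic integration; see Yasuda \cite{Yas}.

We use none of these results. We compare the two sides over each stratum of $M_G(A)$, a method that appears in Batyrev--Dais \cite{BD}, Cheah \cite{Che} and Andreatta--Wi\'sniewski \cite{AW}. Here translation on $A$ makes each piece a finite quotient of a product, so one argument treats both series and neither side has to be evaluated. As in \cite{BDL}, birational invariance of Hodge numbers is quoted only to pass from one resolution to another.

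\subsection{The case of $Spin(7)$}
This example shows how we answer Question~\ref{q:point}. The roots are $\pm e_i\pm e_j$ and $\pm e_i$, and $\Lambda\subset\Z^3$ consists of the vectors with even sum. Let
\[
\xi=(\tfrac12,\tfrac12,0),\qquad \eta=(\tfrac12,0,\tfrac12).
\]
The roots that are integral on $\xi$ are $\pm e_1\pm e_2$ and $\pm e_3$. Their integer level sets cut $\ft$ into boxes, and $\eta$ is the center of a box. So no root is integral on both points, and it follows that no reflection fixes $(\xi,\eta)\in T^2$. But $-1$ does fix it, because $2\xi$ and $2\eta$ lie in $\Lambda$. We will see that such a stabilizer rules out a crepant resolution.

\section{$G$-bundles on $A$ and Hilbert schemes of points.}

This section collects standard background.

\subsection{The finite quotient}
By definition $M_G(A)=\Hom(\pi_1(A),G)/G$ is the space of commuting quadruples in $G$ up to conjugacy. The connected component of the trivial bundle consists of the quadruples that can be conjugated into $T$ \cite[2.3.2]{BFM}. Two quadruples in $T$ that are conjugate under $G$ are conjugate under $W$. This component is therefore
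\[
M=V/W,\qquad V=T^4=A\otimes\Lambda .
\]
As in \cite{BDL}, it carries the complex structure coming from $A$; see also \cite[\S4]{Tha}. The $2$-form of $A$ and an invariant inner product on $\ft$ give a $W$-invariant holomorphic symplectic form $\sigma$ on $V$.

\begin{defn}
A resolution of $M$ is \emph{hyperk\"ahler} if $\sigma$ extends to a holomorphic symplectic form on it. It is \emph{crepant} if $\sigma^r$ extends to a nowhere vanishing form.
\end{defn}

If a matrix has eigenvalues $e^{2\pi i b_j}$ with $0\le b_j<1$, its \emph{age} (or Fermion shift) is $\sum b_j$. At a fixed point of $w\in W$ the tangent space of $V$ is two copies of $\ft\otimes\C$, so the eigenvalues other than $1$ come in inverse pairs. Hence $w$ has age
\[
d(w)=\operatorname{rank}(w-1:\ft\to\ft)
\]
at every fixed point. The elements of age $1$ are the reflections $s_\alpha$ in the roots.

\subsection{Examples: $SU(n)$ and $Sp(n)$}\label{subsec:examples}
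In these groups commuting elements can be diagonalized simultaneously, so $M_G(A)=M$. For $SU(n)$ we have $W=S_n$ and $V=\{a\in A^n:\sum a_i=0\}$, so $M$ is the zero fiber of the sum map $A^{(n)}\to A$. For $Sp(n)$ we have $W=S_n^\pm$ and $V=A^n$, so $M=K^{(n)}$.

We recall the constructions of Fogarty \cite{Fog} and Beauville \cite[\S\S6--7]{Bea}. If $\Sigma$ is a smooth projective symplectic surface, then $\Sigma^{[n]}\to\Sigma^{(n)}$ is a projective resolution, and the form induced by that of $\Sigma$ extends to a symplectic form on $\Sigma^{[n]}$. The zero fiber $KA_{n-1}$ of the sum map $A^{[n]}\to A$, called the generalized Kummer variety, is a connected symplectic submanifold. Thus
\begin{equation}\label{eq:res}
KA_{n-1}\to M_{SU(n)}(A)\qquad\text{and}\qquad X^{[n]}\to M_{Sp(n)}(A)
\end{equation}
are hyperk\"ahler resolutions.

\section{Alcoves and crepant resolutions.}

\begin{thm}\label{thm:no}
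If $G$ is not isomorphic to any $SU(n)$ or $Sp(n)$, then $M$, and hence $M_G(A)$, has no crepant resolution.
\end{thm}

\subsection{The local obstruction}
The following lemma is well known; compare \cite{Ver}.

\begin{lemma}\label{lem:local}
If the stabilizer of some point of $V$ is non-trivial and contains no reflection, then $M$ has no crepant resolution.
\end{lemma}

\textsc{Proof:} Let $M'\subset M$ be the open set of orbits of points fixed by no reflection. Every non-trivial element of a stabilizer over $M'$ has age at least $2$. The Reid--Tai criterion \cite[Theorem 3.21]{Kol} says that a quotient singularity with all these ages greater than $1$ is terminal. That is, $\sigma^r$ vanishes along every exceptional divisor of a resolution of $M'$. So a crepant resolution has no exceptional divisor over $M'$.

A finite quotient of a smooth variety is $\Q$-factorial, and the exceptional locus of a resolution of a $\Q$-factorial variety has pure codimension one \cite[1.40]{Deb}. A crepant resolution would therefore be an isomorphism over $M'$. But $M'$ is singular at the given orbit by the Chevalley--Shephard--Todd theorem, since a non-trivial finite subgroup of $SL(2r,\C)$ contains no complex reflections.\qed

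\subsection{The center of an alcove}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots. Write the highest root and its coroot as
\[
\theta=\sum m_j\alpha_j,\qquad \theta^\vee=\sum g_j\alpha_j^\vee,\qquad g_j=m_j|\alpha_j|^2/|\theta|^2 .
\]
The $g_j$ are positive integers, and they all equal $1$ only for $SU(n)$ and $Sp(n)$ \cite[Planches I--IX]{Bou}. This is our only use of the classification.

\begin{prop}\label{prop:pair}
If $g_i>1$ for some $i$, then there is a point of $T^2$ whose stabilizer in $W$ is non-trivial and contains no reflection.
\end{prop}

\textsc{Proof:} Define $\xi\in\ft$ by $\alpha_i(\xi)=1/m_i$ and $\alpha_j(\xi)=0$ for $j\ne i$. The roots that are integral on $\xi$ form a root system $R'$. It has rank $r$, since it contains $\theta$ and the $\alpha_j$ with $j\neq i$. Let $W'$ and $\Lambda'$ be its Weyl group and coroot lattice. For a root $\alpha=\sum c_j\alpha_j$, the coefficient of $\alpha_i^\vee$ in $\alpha^\vee$ is
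\[
c_i\,\frac{|\alpha_i|^2}{|\alpha|^2}=g_i\cdot\alpha(\xi)\cdot\frac{|\theta|^2}{|\alpha|^2}.
\]
The last factor is an integer because $\theta$ is long. So for $\alpha\in R'$ the coefficient is divisible by $g_i$, and hence $\alpha_i^\vee\notin\Lambda'$.

The hyperplanes $\alpha=k$, for $\alpha\in R'$ and $k\in\Z$, cut $\ft$ into bounded open convex alcoves, and $\Lambda'\rtimes W'$ permutes these transitively \cite[VI, \S2]{Bou}. Let $\eta$ be the center of mass of an alcove $C$. Translation by $\alpha_i^\vee$ preserves the set of hyperplanes, so $C+\alpha_i^\vee=wC+\mu$ for some $w\in W'$ and $\mu\in\Lambda'$. Taking centers gives
\[
w\eta-\eta=\alpha_i^\vee-\mu\in\Lambda\setminus\{0\}.
\]
Thus $w\ne1$, and $w$ fixes $\eta$ modulo $\Lambda$.

For any $z\in\ft$ we have $s_\alpha z=z-\alpha(z)\alpha^\vee$, and every coroot belongs to a basis of $\Lambda$. So $s_\alpha$ fixes $z$ modulo $\Lambda$ if and only if $\alpha(z)\in\Z$. In particular $W'$ fixes $\xi$ modulo $\Lambda$, and so $w$ fixes $(\xi,\eta)\in T^2$. A reflection $s_\alpha$ fixing this pair would have $\alpha\in R'$ and $\alpha(\eta)\in\Z$, which is impossible because $\eta\in C$.\qed

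\smallskip
\textsc{Proof of Theorem~\ref{thm:no}:} Apply Lemma~\ref{lem:local} to $(\xi,\eta,0,0)\in T^4=V$.\qed

\section{The stringy Hodge numbers, one fiber at a time.}

\begin{defn}[\cite{BD}]
Let $C(w)$ be the centralizer of $w\in W$. The \emph{stringy Hodge numbers} of $M$ are
\[
h^{p,q}_{st}(M)=\sum_{\{w\}\in\Conj(W)}\dim H^{p-d(w),\,q-d(w)}(V^w)^{C(w)} .
\]
\end{defn}

\begin{thm}\label{thm:hodge}
Let $G$ be $SU(n)$ or $Sp(n)$, and let $Y\to M$ be a projective crepant resolution. Then $h^{p,q}(Y)=h^{p,q}_{st}(M)$ for all $p$ and $q$.
\end{thm}

Two projective crepant resolutions of a projective variety have the same Hodge numbers (Kontsevich; see \cite[\S3]{Bat}). So we may take $Y$ to be the resolution in \eqref{eq:res}.

\subsection{Hodge--Deligne polynomials}
For a graded mixed Hodge structure $H$, put $e(H)=\sum(-1)^k h^{p,q}(H^k)x^py^q$. For a quasi-projective variety $B$, possibly reducible, put $e(B)=e(H^*_c(B,\Q))$. We use the standard properties \cite{Del}. The polynomial $e$ is additive over locally closed decompositions, and so it is unchanged by bijective morphisms. The K\"unneth formula and the equality $H^*_c(B/\Gamma)=H^*_c(B)^\Gamma$, for a finite group $\Gamma$, respect mixed Hodge structures. We always place the Tate structure $\Q(-d)$ in degree $2d$, so that $e(\Q(-d))=(xy)^d$.

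Let
\[
I=\{(w,v)\in W\times V: wv=v\}/W=\coprod_{\{w\}}V^w/C(w),
\]
and let $I_d\subset I$ be the part where $d(w)=d$. Since $Y$ and the $V^w$ are smooth and projective, Theorem~\ref{thm:hodge} says that
\begin{equation}\label{eq:goal}
e(Y)=\sum_d (xy)^d\,e(I_d).
\end{equation}
The fiber of $I\to M$ over the orbit of $v$ is the set of conjugacy classes of the stabilizer of $v$. We will compare it with the fiber of $Y\to M$.

\subsection{The fibers}
Let $H_m$ and $H'_m$ be the varieties of length $m$ subschemes of $\C^2$ supported at the origin and on a fixed line, respectively. Ellingsrud and Str\o mme \cite{ES} showed that each has a decomposition into affine cells, one for every partition of $m$. For a partition with $\ell$ parts, the cell has dimension $m-\ell$ in $H_m$ and dimension $m$ in $H'_m$. In particular,
\begin{equation}\label{eq:dim}
\dim H_m=m-1\qquad(m\ge1).
\end{equation}
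Using linear coordinates at $0\in A$, we regard $H_m$ as a subvariety of $A^{[m]}$. For $t\in A_2$, let $D_{t,k}\subset X^{[k]}$ consist of the subschemes supported on the exceptional curve over $t$. For a signed permutation $w$ of $m$ letters, $d(w)$ again denotes the rank of $w-1$ on $\R^m$.

\begin{lemma}\label{lem:fibers}
The involution $\iota$ acts trivially on $H^*(H_m)$, and
\[
H^*(H_m)\cong\bigoplus_{c\in\Conj(S_m)}\Q(-d(c)),\qquad
e(D_{t,k})=\sum_{c\in\Conj(S_k^\pm)}(xy)^{d(c)} .
\]
\end{lemma}

\textsc{Proof:} The involution is part of the scaling action of the connected group $\C^*$ on $H_m$, so it acts trivially on cohomology. A permutation of $m$ letters with $\ell$ cycles has $d=m-\ell$, which gives the first formula.

A neighborhood of the exceptional curve is isomorphic to a neighborhood of the zero section $\C\cup\{\infty\}$ in $T^*\PP^1$. Over $\C$ this bundle is a plane and its zero section is a line. Separating the part of a subscheme supported at $\infty$ therefore decomposes $D_{t,k}$ into the pieces $H_i\times H'_{k-i}$. So $D_{t,k}$ has one cell for each pair of partitions of total size $k$, and its dimension is $k-\ell$ if the first partition has $\ell$ parts. The same pairs index $\Conj(S_k^\pm)$, by listing the lengths of the cycles whose signs multiply to $+1$ and to $-1$. Each cycle of the first kind contributes a line to the fixed space in $\R^k$, and the others contribute nothing. So $d=k-\ell$.\qed

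\subsection{The comparison}
\textsc{Proof of Theorem~\ref{thm:hodge}:} For $Sp(n)$, a point of $M=K^{(n)}$ is a cycle
\[
\sum_{j=1}^{l} n_j[\pm a_j]+\sum_{t\in A_2}k_t[t],
\]
where $n_1\ge\dots\ge n_l\ge1$ and the $2l$ points $\pm a_j$ are distinct. For $SU(n)$, it is a cycle $\sum n_j[a_j]$ with the $a_j$ distinct and $\sum n_ja_j=0$. In that case omit the signs and the factors indexed by $t$ in what follows.

Fix the multiplicities $n_j$ and $k_t$. Let $B\subset A^l$ be the variety of allowed tuples $(a_j)$. Let $\Gamma$ be the group that changes the signs of the $a_j$ and permutes those of equal multiplicity. It acts freely on $B$, and its orbits correspond to the points of the stratum of $M$ with these multiplicities.

Given $Z_j\in H_{n_j}$, translate it to $a_j$ and, for $Sp(n)$, embed it in $X$ by the \'etale map $A\setminus A_2\to X$. Taking the union of subschemes gives a bijective morphism from
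\[
\Big(B\times\prod_j H_{n_j}\Big)\Big/\Gamma\ \times\ \prod_t D_{t,k_t}
\]
onto the part of $Y$ over the stratum. The stratum therefore contributes
\begin{equation}\label{eq:stratum}
e\Big(\Big(H^*_c(B)\otimes\bigotimes_j H^*(H_{n_j})\Big)^{\Gamma}\Big)\cdot\prod_t e(D_{t,k_t})
\end{equation}
to the left side of \eqref{eq:goal}. Here $\Gamma$ acts on $\bigotimes_j H^*(H_{n_j})$ only by permuting the factors, since the sign changes act through $\iota$.

Now lift the cycle to $V\subset A^n$ by listing each $a_j$ in a block of length $n_j$ and each $t$ in a block of length $k_t$. The stabilizer of this lift is $\prod S_{n_j}\times\prod S^\pm_{k_t}$, and $d$ is additive over the factors. The elements of $\Gamma$ are induced by elements of $W$ that permute and negate whole blocks, and negating a block commutes with $S_{n_j}$. So there is a bijective morphism from
\[
\Big(B\times\prod_j \Conj(S_{n_j})\Big)\Big/\Gamma\ \times\ \prod_t \Conj(S^\pm_{k_t})
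\]
onto the part of $I$ over the stratum, where $\Gamma$ again acts on $\prod_j\Conj(S_{n_j})$ only by permuting the factors. Weight each class $c$ by $(xy)^{d(c)}$. By Lemma~\ref{lem:fibers}, the contribution to the right side of \eqref{eq:goal} is then also \eqref{eq:stratum}. Summing over the strata proves \eqref{eq:goal}.\qed

\section{The resolutions as moduli spaces of Mukai-stable bundles.}

In this section a \emph{bundle} is a semi-stable holomorphic vector bundle on $A$ with $c_1=c_2=0$.

\begin{defn}[\cite{BDL}]
A bundle $E$ is \emph{Mukai-stable} if there is a surjection $\tau:E\to\cO_0$ onto the skyscraper sheaf at the origin such that $\End(\Ker\tau)=\C$.
\end{defn}

\subsection{From points to bundles}
We use two standard facts. First, the bundles are exactly the iterated extensions of the line bundles $L_a$. Indeed, their stable factors are locally free with vanishing Chern classes \cite[Theorem 2]{Sim}, and so come from irreducible unitary representations of the Abelian group $\pi_1(A)$ \cite{Don}. Second, let $P$ be the normalized Poincar\'e bundle on $A\times A$. The Fourier--Mukai transform $\Phi(N)=\pr_{1*}(P\otimes\pr_2^*N)$ is an exact equivalence from sheaves of finite length to these iterated extensions, and it takes length to rank \cite[Example 3.2]{Muk81}. The same holds for flat families, compatibly with base change \cite[\S1]{Muk87}.

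Let $N^*$ be the linear dual of $N$, taken over the base in the case of a family. It is a sheaf with the same annihilator as $N$. We work with the anti-equivalence
\[
\E(N)=\Phi(N^*).
\]
It is exact and $\E(\cO_a)=L_a$, so the $s$-equivalence class of $\E(N)$ is the support cycle of $N$. Since $P$ is trivial on $\{0\}\times A$ and $P^{-1}\cong(1\times\iota)^*P$, there are natural isomorphisms, also valid in families,
\begin{equation}\label{eq:FM}
\E(N)^\vee|_0\cong H^0(N),\qquad \E(N)^\vee\cong\E(\iota^*N^*).
\end{equation}

\subsection{Mukai stability and the case of $SU(n)$}

\begin{lemma}[Mukai \cite{Muk87}]\label{lem:mukai}
The bundle $\E(N)$ is Mukai-stable if and only if $N\cong\cO_Z$ for a subscheme $Z\subset A$.
\end{lemma}

\textsc{Proof:} By \eqref{eq:FM}, a surjection $\tau:\E(N)\to\cO_0$ is a non-zero section $v$ of $N$. By Hartogs' theorem every endomorphism of $\Ker\tau$ extends to $\E(N)$. So the endomorphisms of $\Ker\tau$ are the $\phi\in\End\E(N)$ with $\tau\phi\in\C\tau$, and these correspond to the $f\in\End N$ with $fv\in\C v$. Subtracting a scalar from $f$, we find
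\[
\dim\End(\Ker\tau)=1+\dim\Hom(N/\cO v,\,N).
\]
The last term vanishes if $v$ generates $N$. Otherwise $N/\cO v$ has a quotient $\cO_a$ with $a$ in the support of $N$. Since $N$ has finite length it contains a copy of $\cO_a$, and the last term is positive.\qed

\begin{prop}\label{prop:hilb}
The map $Z\mapsto\E(\cO_Z)$ makes $A^{[n]}$ the fine moduli space of Mukai-stable bundles of rank $n$, families being taken up to isomorphism locally on the base. The map to $s$-equivalence classes is the Hilbert--Chow morphism.
\end{prop}

\textsc{Proof:} By Lemma~\ref{lem:mukai}, a family of Mukai-stable bundles corresponds to a flat family $\mathcal N$ of length $n$ sheaves, each generated by one section. Such a section extends to nearby fibers and generates them by Nakayama's lemma. So locally on the base $\mathcal N\cong\cO_{\mathcal Z}$, where $\mathcal Z$ is the flat family of subschemes defined by the annihilator of $\mathcal N$.\qed

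\begin{defn}[\cite{BDL}]
The \emph{moduli space of Mukai-stable $G^\C$-bundles} $\til M_G(A)$ is defined as follows. For $SU(n)$ it is the locus in $A^{[n]}$ of bundles with trivial determinant. For $Sp(n)$ it is the closure in $A^{[2n]}$ of the locus of bundles that admit a symplectic form.
\end{defn}

By exactness, $\det\E(\cO_Z)=L_a$, where $a$ is the sum of the points of $Z$ with multiplicity. This proves the following.

\begin{thm}\label{thm:SU}
We have $\til M_{SU(n)}(A)=KA_{n-1}$, and the map to $M_{SU(n)}(A)$ is the hyperk\"ahler resolution in \eqref{eq:res}.
\end{thm}

\subsection{The case of $Sp(n)$}

\begin{thm}\label{thm:Sp}
The space $\til M_{Sp(n)}(A)$ is a connected component of the fixed locus of $\iota$ on $A^{[2n]}$. It is smooth, holomorphic symplectic and birational to $X^{[n]}$, and its map to $M_{Sp(n)}(A)$ is a hyperk\"ahler resolution.
\end{thm}

The proof rests on one estimate.

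\begin{lemma}\label{lem:h1}
Suppose that $E=\E(\cO_Z)$ has rank $2n$ and carries a symplectic form. Let $\fsp(E)$ be the vector bundle of its skew-adjoint endomorphisms. Then $h^1(\fsp(E))\ge 2n$.
\end{lemma}

\textsc{Proof:} The algebra $R=\End E\cong H^0(\cO_Z)$ is commutative of dimension $2n$. It is the direct sum of its self-adjoint part $R^+$ and its skew-adjoint part $H^0(\fsp(E))$. By \eqref{eq:FM}, the fiber $E^\vee|_0$ is $R$ itself, with $R$ acting by multiplication. Let $\omega$ be the induced symplectic form on this fiber. For $f,g\in R^+$ we have
\[
\omega(f,g)=\omega(1,fg)=\omega(1,gf)=\omega(g,f).
\]
So $R^+$ is isotropic. Hence $\dim R^+\le n$ and $h^0(\fsp(E))\ge n$.

The trace form makes $\fsp(E)$ self-dual, so $h^2=h^0$ by Serre duality. Since $\fsp(E)\cong\operatorname{Sym}^2E$ has vanishing Chern classes, Riemann--Roch gives $\chi=0$. Therefore $h^1=2h^0\ge2n$.\qed

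\smallskip
\textsc{Proof of Theorem~\ref{thm:Sp}:} Let $F$ be the fixed locus of $\iota$ on $A^{[2n]}$. It is smooth, and $T_ZF$ is the invariant part of $T_ZA^{[2n]}$. It is symplectic, because $\iota$ preserves the symplectic form and so has orthogonal eigenspaces.

Let $U=(A\setminus A_2)/\iota$. The points of $F$ that avoid $A_2$ are the pullbacks of length $n$ subschemes of $U$. They form an open subset of $F$ isomorphic to $U^{[n]}$, which is also a dense open subset of $X^{[n]}$. Its closure $F_0$ is thus a connected component of $F$ birational to $X^{[n]}$. By \eqref{eq:dim}, the points of $F$ whose part supported on $A_2$ has length $k\ge1$ form a set of dimension at most $(2n-k)+(k-1)$. So every other component of $F$ has dimension less than $2n$.

Suppose that $E=\E(\cO_Z)$ is self-dual. Then $\cO_Z\cong\iota^*\cO_Z^*$ by \eqref{eq:FM}, and comparing annihilators gives $Z=\iota Z$. The same argument over $\C[\epsilon]/\epsilon^2$ shows that a self-dual first order deformation of $E$ is an invariant vector in
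\[
T_ZA^{[2n]}=H^1(E^\vee\otimes E),
\]
where the identification comes from Proposition~\ref{prop:hilb}. If $E$ is symplectic, the classes in the direct summand $H^1(\fsp(E))$ are deformations that keep the symplectic form, so they are self-dual. Lemma~\ref{lem:h1} now gives $\dim T_ZF\ge2n$. As $F$ is smooth, $Z$ lies in $F_0$.

Conversely, a general point of $F_0$ corresponds to a bundle $\bigoplus_{i=1}^n(L_{a_i}\oplus L_{a_i}^{-1})$, which is symplectic. Hence $\til M_{Sp(n)}(A)=F_0$.

Finally, the Hilbert--Chow morphism sends $F_0$ onto the image of the map $K^{(n)}\to A^{(2n)}$ given by $\sum[\pm a_i]\mapsto\sum([a_i]+[-a_i])$. This map is finite and injective, so it is the normalization of its image. We therefore get a morphism $F_0\to K^{(n)}=M_{Sp(n)}(A)$. It is an isomorphism over the cycles of $n$ distinct points of $U$, and there the symplectic form of $F_0$ is a non-zero constant multiple of $\sigma$. So it is a hyperk\"ahler resolution.\qed

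\smallskip
Both moduli spaces are projective crepant resolutions, so Theorem~\ref{thm:hodge} applies to them. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On the Kummer construction}, arXiv:0804.4611.

\bibitem{Bat} V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem{BD} V. Batyrev and D. Dais, \emph{Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry}, Topology \textbf{35} (1996), 901--929.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BFM} A. Borel, R. Friedman and J. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

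\bibitem{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{BDL} J. Bryan, R. Donagi and N. C. Leung, \emph{$G$-bundles on Abelian surfaces, hyperk\"ahler manifolds, and stringy Hodge numbers}, Turkish J. Math. \textbf{25} (2001); arXiv:math/0004159.

\bibitem{Che} J. Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. \textbf{5} (1996), 479--511.

\bibitem{Deb} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{Don} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985), 1--26.

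\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem{FGZ} C. Florentino, \'A. Gonz\'alez-Prieto and A. Zamora, \emph{Stringy invariants for abelian character varieties}, arXiv:2609.13337.

\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{GK} V. Ginzburg and D. Kaledin, \emph{Poisson deformations of symplectic quotient singularities}, Adv. Math. \textbf{186} (2004), 1--57.

\bibitem{Got} L. G\"ottsche, \emph{Orbifold-Hodge numbers of Hilbert schemes}, Banach Center Publ. \textbf{36} (1996), 83--87.

\bibitem{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem{KMO} L. Kamenova, G. Mongardi and A. Oblomkov, \emph{Symplectic involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds}, arXiv:1809.02810.

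\bibitem{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{Loo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Muk87} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 515--550.

\bibitem{Ric} R. W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979), 311--327.

\bibitem{Shu} C. Shu, \emph{Singularities of character varieties}, arXiv:2412.03436.

\bibitem{Sim} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

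\bibitem{Ste} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.

\bibitem{Tha} M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and commuting elements of Lie groups}, Internat. Math. Res. Notices (2001); arXiv:math/0009081.

\bibitem{Ver} M. Verbitsky, \emph{Holomorphic symplectic geometry and orbifold singularities}, Asian J. Math. \textbf{4} (2000), 553--563.

\bibitem{WZ} W. Wang and J. Zhou, \emph{Orbifold Hodge numbers of the wreath product orbifolds}, arXiv:math/0005124.

\bibitem{Yas} T. Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}

\end{document}
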